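\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{times}
\usepackage[a4paper,text={140mm,215mm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}\newtheorem{example}[theorem]{Example}}
\newcommand{\proof}{\noindent {\it Proof\ }: }
\def\endofproof{$\mbox{ }\hfill\Box$\par\vspace{1.8mm}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\K{\mathcal{K}}
\def\Haus{\mathcal{H}}
\def\G{\mathcal{G}}
\def\Dom{\mathsf{Dom}}
\def\dGH{d_{\mathrm{GH}}}

\begin{document}

\title{\Large Recovering a space from its Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical Hausdorff metric on the compact subsets of a metric space comes from the conical cocompletion by symmetrisation, a step which discards the inclusion order. We prove that the space can nevertheless be recovered: proper metric spaces with isometric hyperspaces are isometric. For connected proper spaces, every isometry of the hyperspaces is moreover induced by an isometry of the spaces. It follows that the hyperspace construction embeds the Gromov--Hausdorff space in itself as a closed subspace. Answering a question of [Mikhailov, 2018], we show that this embedding does not preserve distances; its inverse is not even uniformly continuous.
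\end{abstract}

\section{Introduction}

Lawvere [1973] observed that a metric space is an enriched category. Building on this, Akhvlediani, Clementino and Tholen [2009] showed that the non-symmetric Hausdorff distance
$$\delta(S,T)=\sup_{s\in S}\inf_{t\in T}d(s,t)$$
between subsets of a metric space $X$ is part of a KZ-doctrine, and Stubbe [2009] identified that doctrine as the cocompletion under conical colimits. Geometry, however, works with the symmetrised distance
$$d(S,T)=\max\{\delta(S,T),\delta(T,S)\},$$
and both papers point out that symmetry is indispensable for Gromov's distance between spaces. Write $\K X$ for the set of non-empty compact subsets of $X$ with this symmetric metric. From $\delta$ one reads off the inclusion order, hence the singletons, hence $X$. From $d$ one cannot: if $X$ has two points then $\K X$ is an equilateral triangle. So how much does $\K X$ know about $X$? And how much does the Gromov--Hausdorff distance between $\K X$ and $\K Y$ know about that between $X$ and $Y$?

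The topology of $\K X$ knows very little, since it is a Hilbert cube for every non-degenerate Peano continuum [Curtis and Schori, 1978]. For the metric there are positive results on particular spaces. Following work of Schneider [1975] on convex bodies, Gruber [1980] proved that each isometry of $\K\mathbb{R}^n$ onto itself is induced by an isometry of $\mathbb{R}^n$. Gruber and Tichy [1982] treated certain non-Euclidean manifolds; see also [Bandt, 1986] on the metric structure of hyperspaces. Foertsch [2004] extended Gruber's theorem to all proper, uniquely geodesic, geodesically complete spaces in which geodesics do not split. (The parallel problem for bounded closed convex subsets of Banach spaces is solved in [Cheng {\it et al.}, 2026].) As for Gromov--Hausdorff distance, Mikhailov [2018] proved that $X\mapsto\K X$ is non-expansive, exhibited classes of spaces between which it preserves distances, and raised the question whether it always does.

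We shall answer these questions as follows. Recall that a metric space is proper when its closed balls are compact.
\begin{itemize}
\item If $X$ and $Y$ are proper and $\K X$ is isometric to $\K Y$, then $X$ is isometric to $Y$ (Theorem \ref{reconstruction}). This fails for complete, locally compact spaces.
\item If $X$ is moreover connected, then every isometry $\K X\to\K Y$ is induced by a unique isometry $X\to Y$ (Theorem \ref{rigidity}). This contains the theorems of Gruber and Foertsch on compact subsets, and applies to every continuum and every complete connected Riemannian manifold.
\item The map $X\mapsto\K X$ is a homeomorphism of the Gromov--Hausdorff space onto a closed subspace. But there are finite spaces of diameter $1$, at distance at least $1/6$ from each other, whose hyperspaces are arbitrarily close (Theorem \ref{gromov}).
\end{itemize}

The arguments of Gruber and Foertsch recognise singletons through uniqueness of midpoints, and have no counterpart in a general space. We use instead that a compact space is not isometric to a proper part of itself. Applied to spaces of dominating subsets, this shows that an isometry of hyperspaces can hardly reverse an inclusion, and this in turn constrains the images of singletons. For connected spaces these images are singletons. In general they are not, and we build an isometry $X\to Y$ one scale at a time, by cancellation in a monoid of compact spaces.

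We consider only real-valued distances. Our induction on scales uses that the real numbers are totally ordered, and we do not know what remains true for categories enriched in a general involutive quantaloid. Nor do we know whether the inverse of $X\mapsto\K X$ is Lipschitz on geodesic spaces: our counterexamples are ultrametric.

\section{Preliminaries}

\subsection{The Hausdorff doctrine, symmetrised}

Metric spaces are non-empty and classical: distances are finite, symmetric and separate points. An {\bf isometry} is a distance-preserving {\em bijection}. Throughout, $X$ and $Y$ are proper metric spaces.

A subset $S\subseteq X$ determines the conical presheaf $d(-,S)$, and $\delta$ is the hom of the category $\Haus(X)$ of such presheaves [Stubbe, 2009, Section 5.2]. The {\bf hyperspace} $\K X$ is the symmetrisation of the full subcategory of $\Haus(X)$ on the non-empty compact subsets. A non-expansive map $h\colon X\to Y$ induces $\K h\colon\K X\to\K Y\colon S\mapsto h(S)$. We write $x$ for the singleton $\{x\}$, so that $X$ is a subspace of $\K X$, and we put $\K\emptyset=\emptyset$.

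For $S\in\K X$ and $r>0$, the set $N_rS=\{x\in X\mid\min_{s\in S}d(x,s)\leq r\}$ is compact, and
$$d(S,T)\leq r\iff S\subseteq N_rT\mbox{ and }T\subseteq N_rS.$$
The closed ball of radius $r$ about $S$ in $\K X$ is denoted $B_r(S)$. In particular $B_r(x)=\K(N_rx)$.

The finite subsets are dense in $\K X$, and $\K X$ is compact when $X$ is. We shall often use that {\em a distance-preserving map from a compact metric space to itself is surjective}. For these standard facts see [Burago {\it et al.}, 2001].

\subsection{Chains}

Let $r>0$. An {\bf $r$-chain} of length $n$ in a metric space is a sequence $x_0,\dots,x_n$ with $d(x_{i-1},x_i)\leq r$ for all $i$; repetitions are allowed. Being joined by an $r$-chain is an equivalence relation, whose classes are open and closed; they are the {\bf $r$-components}. A space with only one $r$-component is {\bf $r$-connected}.

Given $r>0$ and $n\geq1$, write $E$ for the $n$-fold iterate of $N_r$. So $ES$ is the compact set of all points joined to $S$ by an $r$-chain of length $n$. The relation $y\in Ex$ is reflexive and symmetric, and it is closed because $X$ is proper. For $S,T\in\K X$ put
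$$S\sim T\iff S\subseteq ET\mbox{ and }T\subseteq ES.$$
Directly from this definition,
\begin{equation}\label{top}
ES\mbox{ is the largest $T$ with }T\sim S,\qquad\mbox{and}\qquad T\sim x\iff T\subseteq Ex.
\end{equation}

\begin{lemma}\label{chains}
We have $S\sim T$ if and only if $S$ and $T$ are joined by an $r$-chain of length $n$ in $\K X$. Furthermore, $S$ and $T$ lie in the same $r$-component of $\K X$ if and only if they meet the same $r$-components of $X$.
\end{lemma}
\proof
A chain of length $n$ from $S$ to $T$ clearly gives $S\sim T$. Conversely, if $S\sim T$, put $S_i=N_r^iS\cap N_r^{n-i}T$. This is the set of $i$-th terms of the $r$-chains of length $n$ which start in $S$ and end in $T$. So it is non-empty and compact, $d(S_{i-1},S_i)\leq r$, $S_0=S$ and $S_n=T$.

Sets at distance at most $r$ meet the same $r$-components. Conversely, if $S$ and $T$ meet the same $r$-components, then $T$ is covered by the sets $N_r^kS$, each of which lies in the interior of the next. Hence $T\subseteq N_r^kS$ for large $k$, likewise $S\subseteq N_r^kT$, and the first part applies.
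\endofproof

Thus every isometry $\K X\to\K Y$ preserves and reflects $\sim$, and $X$ is $r$-connected if and only if $\K X$ is.

\subsection{Twins}

In any metric space put $d_r=\max\{d,r\}$. Two points $x,x'$ are {\bf $r$-twins} if $d_r(x,-)=d_r(x',-)$; equivalently, if they have the same closed ball of radius $u$ for every $u\geq r$. This is an equivalence relation. Its classes are closed and have diameter at most $r$.

\begin{lemma}\label{twins}
If $\tau$ is the $r$-twin class of $x$ in $X$, then $\K\tau$ is the $r$-twin class of $x$ in $\K X$.
\end{lemma}
\proof
The function $d_r$ on $\K X$ is given by the formula for the Hausdorff metric, with $d_r$ in place of $d$. Hence each $S\in\K\tau$ is an $r$-twin of $x$. Conversely, let $S$ be an $r$-twin of $x$, and take $s\in S$ and $z\in X$. Then
$$d_r(s,z)\leq d_r(S,z)=d_r(x,z)\leq d_r(x,S\cup z)=d_r(S,S\cup z)\leq d_r(s,z),$$
so $s\in\tau$.
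\endofproof

\section{The images of singletons}

In this section $f\colon\K X\to\K Y$ is an isometry with inverse $g$. We fix $r>0$ and $n\geq1$, and use the notations $E$ and $\sim$ in both spaces.

\subsection{Dominating subsets}

We need a way to compare the sizes of compact metric spaces. Write $P\preceq Q$ if, for some $\eta>0$, there is a map $P\to Q$ which preserves the truncated metric $\min\{d,\eta\}$. Write $P\prec Q$ if there is such a map which is not surjective. These maps are injective and can be composed, so $\preceq$ is transitive, and $P\preceq Q\prec R$ implies $P\prec R$. Since $\min\{d,\eta\}$ is again a compact metric, $P\prec P$ never holds.

For $V\in\K X$, the space of {\bf dominating subsets} of $V$ is
$$\Dom(V)=\{S\in\K X\mid S\subseteq V\subseteq ES\}.$$
It contains $V$ and is closed in $\K V$, so it is compact.

\begin{lemma}\label{monotone}
If $V\subseteq W$ in $\K X$, then $\Dom(V)\preceq\Dom(W)$. If moreover some $w\in W\setminus V$ lies in $Ew'$ for a point $w'\neq w$ of $W$, then $\Dom(V)\prec\Dom(W)$.
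\end{lemma}
\proof
We may assume $V\neq W$. As $W\setminus V$ is totally bounded, it has a finite subset $W_0$ with $W\setminus V\subseteq N_rW_0$. Let $\eta>0$ be the least distance between a point of $W_0$ and a point of $V$. Then
$$\Dom(V)\to\Dom(W)\colon S\mapsto S\cup W_0$$
is well defined and preserves $\min\{d,\eta\}$. If $W_0\neq W\setminus V$, its image does not contain $W$. If $W_0=W\setminus V$ and $w$ is as in the statement, then $W\setminus w=V\cup(W_0\setminus w)$ is compact, belongs to $\Dom(W)$, and is not in the image.
\endofproof

\begin{lemma}\label{size}
For every $S\in\K X$ we have $\Dom(ES)\preceq\Dom(EfS)$.
\end{lemma}
\proof
Any $U,U'\in\Dom(ES)$ satisfy $U\sim S$ and $U\sim U'$. Therefore $fU\subseteq EfS$ and $fU'\subseteq EfU$. Let $V$ be the closure of the union of all these sets $fU$. Then $V\subseteq EfS$, and $fU\subseteq V\subseteq EfU$ for each $U$. So $f$ maps $\Dom(ES)$ into $\Dom(V)$, and Lemma \ref{monotone} concludes the proof.
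\endofproof

It follows that $f$ can reverse an inclusion only if $E$ does not distinguish the two sets.

\begin{proposition}\label{reverse}
Let $S$ and $T$ lie in the same $r$-component of $\K X$. If $S\subseteq T$ and $fT\subseteq fS$, then $ES=ET$.
\end{proposition}
\proof
Applying Lemma \ref{size} to $f$ and to $g$, with Lemma \ref{monotone} in between, gives
$$\Dom(ET)\preceq\Dom(EfT)\preceq\Dom(EfS)\preceq\Dom(ES).$$
Suppose that $w\in ET\setminus ES$. If $w\notin T$, then $w\in Ew'$ for some $w'\in T$. If $w\in T$, then by Lemma \ref{chains} the $r$-component of $w$ meets $S$, and so is not reduced to $w$; hence there is a point $w'\neq w$ in $N_rw\subseteq ET$. In both cases Lemma \ref{monotone} gives $\Dom(ES)\prec\Dom(ET)$. But then $\Dom(ET)\prec\Dom(ET)$, which is impossible.
\endofproof

\subsection{Singletons are sent to sets of twins}

By \eqref{top}, a singleton which is related to $EC$ is related to every $Z\sim C$. This property mentions the operator $E$, which $f$ need not preserve. Proposition \ref{reverse} allows us to transport it anyway.

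\begin{lemma}\label{pointlike}
Let $A=f(x)$ with $x\in X$, and let $C\in\K Y$ satisfy $A\sim EC$. Then $Z\sim C$ implies $Z\sim A$.
\end{lemma}
\proof
Put $D=gC$ and $W=f(ED)$. Since $ED\sim D$ we have $W\sim C$, so $W\subseteq EC$. Since $EC\sim C$ we have $g(EC)\sim D$, so $g(EC)\subseteq ED=gW$. Both $W$ and $EC$ lie in the $r$-component of $C$, so Proposition \ref{reverse}, applied to $g$, gives $EW=EEC$.

The hypothesis now yields $W\subseteq EC\subseteq EA$ and $A\subseteq EEC=EW$. That is, $W\sim A$. Applying $g$ we get $ED\sim x$, so $ED\subseteq Ex$. Finally, if $Z\sim C$ then $gZ\subseteq ED\subseteq Ex$. Hence $gZ\sim x$ by \eqref{top}, and $Z\sim A$.
\endofproof

\begin{lemma}\label{disjoint}
Let $A=f(x)$ with $x\in X$. The sets $Ea$, for $a\in A$, are pairwise equal or disjoint.
\end{lemma}
\proof
Call $C\subseteq A$ a packing if the sets $Ec$, for $c\in C$, are pairwise disjoint. Distinct points of a packing are more than $r$ apart, so packings have bounded finite cardinality, and each point of $A$ lies in a maximal one. If $C$ is a maximal packing then $A\subseteq EEC$ and $EC\subseteq EA$, so Lemma \ref{pointlike} applies to $C$.

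We claim that for each $a\in A$ there is a $c\in C$ with $Ec\subseteq Ea$. Otherwise choose $z_c\in Ec\setminus Ea$ for every $c\in C$. The set $Z$ of these points satisfies $Z\sim C$, hence $Z\sim A$; but $a\notin EZ$.

Given such $a$ and $c$, apply the claim to the point $c$ and a maximal packing $C'$ containing $a$. We find $c'\in C'$ with $Ec'\subseteq Ec\subseteq Ea$. As $C'$ is a packing, $c'=a$. So every $Ea$ equals one of the pairwise disjoint sets $Ec$.
\endofproof

The numbers $r$ and $n$ were arbitrary, and we now let them vary.

\begin{proposition}\label{key}
Let $f\colon\K X\to\K Y$ be an isometry, $x\in X$ and $r>0$. Any two points of $f(x)$ which lie in the same $r$-component of $Y$ are $r$-twins.
\end{proposition}
\proof
Let $a,a'$ be two such points, let $u\geq r$, and let $k$ be the least length of a $u$-chain joining them. Suppose $k\geq2$. Then $k\leq2(k-1)$, so $N_u^{k-1}a$ and $N_u^{k-1}a'$ intersect. By Lemma \ref{disjoint} they are equal, whence $a'\in N_u^{k-1}a$, against the minimality of $k$. So $k\leq1$, and the same Lemma gives $N_ua=N_ua'$.
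\endofproof

\section{Connected spaces: all isometries are induced}

Call $X$ {\bf well-chained} if it is $r$-connected for every $r>0$. Every connected space is well-chained. For such spaces Proposition \ref{key} will show that singletons go to singletons. As in [Schneider, 1975; Gruber, 1980; Foertsch, 2004], it then remains to prove that an isometry fixing all singletons is the identity. We do this by showing that intersections and unions of {\em nearby} sets are preserved.

In the next two Lemmas, $X$ is well-chained and $f\colon\K X\to\K X$ is an isometry with inverse $g$. We fix $r>0$, and write $N=N_r$ and $FS=N(fS)$.

\begin{lemma}\label{lattice}
If $S,T\in B_r(A)$ for some $A\in\K X$, then:
\begin{enumerate}
\item $f(NS\cap NT)=FS\cap FT$, and in particular $f(NS)=FS$,
\item $NS\subseteq NT$ if and only if $FS\subseteq FT$,
\item $F(S\cup T)=FS\cup FT$.
\end{enumerate}
\end{lemma}
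\proof
(i) The set $W=NS\cap NT$ contains $A$, so $S\cup T\subseteq NW$. Therefore $W$ is the largest element of $B_r(S)\cap B_r(T)$. Likewise $V=FS\cap FT$ is the largest element of $B_r(fS)\cap B_r(fT)$. As $f$ maps the first intersection onto the second, we have $gV\subseteq W$ and $fW\subseteq V=f(gV)$. Since $\K X$ is $\eta$-connected for every $\eta>0$, Proposition \ref{reverse} gives $N_\eta(gV)=N_\eta W$ for every $\eta>0$. Hence $gV=W$.

(ii) By (i) and the injectivity of $f$, the equations $NS\cap NT=NS$ and $FS\cap FT=FS$ are equivalent.

(iii) Balls in $\K X$ are closed under binary unions, so $S\cup T$ and $U=g(fS\cup fT)$ both lie in $B_r(A)$. By (ii), $F(S\cup T)$ contains $FS\cup FT=FU$. By (ii) again, $NU$ contains $NS\cup NT=N(S\cup T)$, and therefore $FU$ contains $F(S\cup T)$.
\endofproof

\begin{lemma}\label{local}
Suppose that $f$ fixes all singletons. If $A\in\K X$ is finite and $b\in NA$, then
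$$FA\subseteq F(A\cup b)\subseteq FA\cup N_{4r}b.$$
\end{lemma}
\proof
The first inclusion is an instance of Lemma \ref{lattice}(ii). For the second, fix $b$ and put $\Delta(A)=F(A\cup b)\setminus FA$ for each finite $A$ with $b\in NA$.

Let $c\in NA$ satisfy $d(b,c)>2r$. The sets $A\cup b$ and $A\cup c$ lie in $B_r(A)$, and $N(A\cup b)\cap N(A\cup c)=NA$. So Lemma \ref{lattice} gives
$$F(A\cup b)\cap F(A\cup c)=FA,\qquad F(A\cup b)\cup F(A\cup c)=F(A\cup b\cup c),$$
and consequently
\begin{equation}\label{move}
\Delta(A\cup c)=\Delta(A).
\end{equation}

Now suppose that $c\in A$ satisfies $d(b,c)>3r$, and let $d(c,c')\leq r$. Put $A'=(A\setminus c)\cup c'$. We still have $b\in NA'$, because a point of $A$ within $r$ of $b$ is different from $c$. As $A\cup c'=A'\cup c$, two applications of \eqref{move} give $\Delta(A')=\Delta(A)$. We can thus move $c$ along an $r$-chain towards $b$, until it first enters $N_{3r}b$, without changing $\Delta$. This lowers the number of points outside $N_{3r}b$. Repeating the process, we reach a set $A_0\subseteq N_{3r}b$ with $\Delta(A_0)=\Delta(A)$. Since $f$ fixes $b$, it preserves $B_{3r}(b)=\K(N_{3r}b)$. Hence $\Delta(A)\subseteq F(A_0\cup b)\subseteq N_{4r}b$.
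\endofproof

\begin{theorem}\label{rigidity}
Let $X$ and $Y$ be proper metric spaces, with $X$ connected or merely well-chained. Every isometry $f\colon\K X\to\K Y$ is of the form $\K h$ for a unique isometry $h\colon X\to Y$.
\end{theorem}
\proof
By Lemma \ref{chains}, $Y$ is well-chained too. By Proposition \ref{key}, any two points of $f(x)$ are $r$-twins for every $r>0$, so they coincide. The same holds for $f^{-1}$, so $f$ restricts to an isometry $h\colon X\to Y$, which is the only possible candidate. Replacing $f$ by $(\K h)^{-1}\circ f$, we may assume that $Y=X$ and that $f$ fixes all singletons.

Let $A$ be finite, $z\in A$ and $r>0$. Joining $z$ to the other points of $A$ by $r$-chains, we obtain a finite set $P=\{p_0,\dots,p_k\}\supseteq A$ in which $p_0=z$ and each later point lies within $r$ of an earlier one. Adding these points one at a time to $\{z\}$, the first inclusion of Lemma \ref{local} shows that $z\in Fz\subseteq FP$.

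Now add the same points, in the same order, to $A'=A\cup(P\cap N_{4r}z)$. Each point which is not already present lies at distance more than $4r$ from $z$. By the second inclusion of Lemma \ref{local}, $z\in FP$ therefore implies $z\in FA'$. Since $d(fA,fA')=d(A,A')\leq4r$, we find $z\in N_{5r}(fA)$.

As $r$ was arbitrary, $A\subseteq fA$. By continuity this holds for all $A\in\K X$. The same argument applies to $f^{-1}$, so $fA\subseteq f^{-1}(fA)=A$.
\endofproof

In categorical terms, the functor $\K$ is pseudomonic (faithful, and full on isomorphisms) on connected proper spaces. In particular $X$ and $\K X$ have the same isometry group, and every bijection $\K X\to\K Y$ which preserves the symmetrised distance $d$ also preserves the hom $\delta$ of the conical cocompletion.

\section{Interlude: cancellation for marked spaces}

When $X$ is not $r$-connected, an isometry $\K X\to\K Y$ need not match the $r$-components of $X$ with those of $Y$ (see Example \ref{exotic}). It only matches {\em sets} of components. Proposition \ref{cancel} will allow us to match the components themselves. To keep track of how a component sits in the whole space, we let it carry distinguished subsets.

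Fix a set $\Lambda$. A {\bf marked space} is a compact metric space $P$ with a family $(P_\lambda)_{\lambda\in\Lambda}$ of closed, possibly empty, subsets, its {\bf marks}. A map $h\colon P\to Q$ {\bf respects marks} if $h(P_\lambda)\subseteq Q_\lambda$ for all $\lambda$. An {\bf isomorphism} is an isometry with $h(P_\lambda)=Q_\lambda$ for all $\lambda$. The hyperspace $\K P$ is marked by the sets $\K(P_\lambda)$. The product $P\times Q$ carries the maximum metric and the marks $P_\lambda\times Q_\lambda$. With this product, the isomorphism classes of marked spaces form a commutative monoid.

\begin{lemma}\label{divide}
In this monoid, divisibility is a partial order.
\end{lemma}
\proof
We must show that $P\times Q\times Q'\cong P$ implies $P\times Q\cong P$. A slice $P\times\{q\}\times\{q'\}$ is isometric to the whole compact product, and so equals it. Hence $Q$ and $Q'$ have one point each. Multiplication by a one-point marked space empties some marks and changes nothing else. Since $P\times Q\times Q'\cong P$, no non-empty mark of $P$ is emptied by $Q$.
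\endofproof

\begin{proposition}\label{cancel}
Let $P^1,\dots,P^k$ and $Q^1,\dots,Q^l$ be marked spaces. Suppose there is a bijection $I\mapsto I'$, from the non-empty subsets of $\{1,\dots,k\}$ to those of $\{1,\dots,l\}$, such that $\prod_{i\in I}P^i\cong\prod_{j\in I'}Q^j$ for all $I$. Then $k=l$ and, after renumbering, $P^i\cong Q^i$ for all $i$.
\end{proposition}
\proof
If not, consider the finitely many isomorphism classes which occur with different multiplicities in the two lists. By Lemma \ref{divide} one of them, say $R$, is minimal for divisibility. Assume that it occurs more often in the first list. A subfamily with product $R$ consists of divisors of $R$, and each divisor other than $R$ occurs equally often in both lists. Hence the divisors of $R$ in the second list can be matched injectively with isomorphic terms of the first list, leaving a copy of $R$ unused. So the first list has strictly more non-empty subfamilies with product $R$ than the second, contrary to the hypothesis.
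\endofproof

\section{Reconstruction: spaces vs.\ hyperspaces}

We first recover all distances above a given threshold.

\begin{proposition}\label{approx}
Let $X$ and $Y$ be marked spaces, $f\colon\K X\to\K Y$ an isomorphism of marked spaces, and $\varepsilon>0$. There is a map $p\colon X\to Y$ which respects marks and preserves $d_\varepsilon$.
\end{proposition}
\proof
We use induction on the number of $\varepsilon$-components of $X$, for all sets $\Lambda$ at once. Call a number a gap if it is the least distance between the points of two distinct $\varepsilon$-components of $X$, or of $Y$. There are finitely many gaps, and as $u\geq\varepsilon$ increases, the $u$-components change only when $u$ reaches a gap. So there is a least $r\geq\varepsilon$ for which $X$ is $r$-connected. Then $Y$ is $r$-connected as well. There are four steps.

(i) Choose a point $p_0(x)\in f(x)$ for each $x\in X$. The map $p_0$ respects marks because $f$ does. By Proposition \ref{key} and Lemma \ref{twins}, $f(x)$ and $p_0(x)$ are $r$-twins in $\K Y$. Hence
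$$d_r(p_0(x),p_0(x'))=d_r(f(x),f(x'))=d_r(x,x').$$
If $r=\varepsilon$ we are done; this includes the base of the induction. From now on let $r>\varepsilon$.

(ii) For each $x\in X$ we add a new mark: $X_x$ is the $r$-twin class of $x$, and $Y_x$ is the $r$-twin class of $p_0(x)$. By Lemma \ref{twins}, $\K(X_x)$ and $\K(Y_x)$ are the $r$-twin classes of $x$ in $\K X$ and of $f(x)$ in $\K Y$. So $f$ remains an isomorphism for the enlarged family of marks.

(iii) Choose $u$ with $\varepsilon\leq u<r$ such that no gap lies strictly between $u$ and $r$. Let $X^1,\dots,X^k$ and $Y^1,\dots,Y^l$ be the $u$-components of $X$ and $Y$. Then $k\geq2$, and points in distinct $u$-components are at distance at least $r$. Give each component the truncated metric $\min\{d,r\}$ and the induced marks.

By Lemma \ref{chains}, the $u$-components of $\K X$ correspond to the non-empty sets $I\subseteq\{1,\dots,k\}$: the component indexed by $I$ consists of the sets which meet exactly the $X^i$ with $i\in I$. For $S$ and $T$ in this component,
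$$\min\{d(S,T),r\}=\max_{i\in I}\,\min\{d(S\cap X^i,T\cap X^i),r\},$$
and $S$ is contained in a given mark if and only if each $S\cap X^i$ is. So this component, with truncated metric and induced marks, is isomorphic to $\prod_{i\in I}\K X^i$. The same holds for $Y$, and $f$ matches the $u$-components of $\K X$ with those of $\K Y$. By Proposition \ref{cancel} we have $k=l$ and, after renumbering, $\K X^i\cong\K Y^i$ as marked spaces.

(iv) Each $X^i$ has fewer $\varepsilon$-components than $X$. By induction there are maps $X^i\to Y^i$ which respect all marks, old and new, and preserve $\min\{d_\varepsilon,r\}$. Let $p\colon X\to Y$ be their union. It preserves $\min\{d_\varepsilon,r\}$ on all of $X$, since this function equals $r$ on pairs from distinct components. It also preserves $d_r$, since $p(x)\in Y_x$ is an $r$-twin of $p_0(x)$. Therefore it preserves $d_\varepsilon=\min\{d_\varepsilon,r\}+d_r-r$.
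\endofproof

\begin{proposition}\label{marked}
If $X$ and $Y$ are marked spaces and $\K X\cong\K Y$, then $X\cong Y$.
\end{proposition}
\proof
Take the maps of Proposition \ref{approx} for $\varepsilon=1/n$, and let $h\colon X\to Y$ be their pointwise limit along a non-principal ultrafilter. This map preserves distances, and it respects marks because these are closed. By symmetry there is such a map $h'\colon Y\to X$ too. The composite $h\circ h'$ is a distance-preserving self-map of the compact space $Y$, and of each $Y_\lambda$, so it maps each of them onto itself. Hence $h(X)=Y$ and $h(X_\lambda)=Y_\lambda$.
\endofproof

Taking no marks at all, this settles the compact case. For proper spaces we use marks once more, to keep a base point from drifting away.

\begin{theorem}\label{reconstruction}
Two proper metric spaces $X$ and $Y$ are isometric if and only if their hyperspaces $\K X$ and $\K Y$ are isometric.
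\end{theorem}
\proof
Necessity is clear. Let $f\colon\K X\to\K Y$ be an isometry. Choose $x\in X$, $y\in f(x)$ and a positive integer $r$ not less than the diameter of $f(x)$. By Proposition \ref{key} and Lemma \ref{twins}, $f(x)$ and $y$ are $r$-twins in $\K Y$. For each integer $k\geq r$, therefore, $f$ maps $B_k(x)=\K(N_kx)$ onto $B_k(y)=\K(N_ky)$.

For $n\geq r$, mark $N_nx$ by the balls $N_kx$ with $r\leq k\leq n$, and mark $N_ny$ similarly. Proposition \ref{marked} gives an isometry $h_n\colon N_nx\to N_ny$ which maps $N_kx$ onto $N_ky$ for these $k$. The pointwise limit of the $h_n$ along a non-principal ultrafilter is a distance-preserving map $h\colon X\to Y$ with $h(N_kx)\subseteq N_ky$ for all $k\geq r$. These two balls are compact and isometric, so the inclusion is an equality. Thus $h$ is surjective.
\endofproof

\section{Gromov distance and the Hausdorff functor}

\subsection{A closed embedding}

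Write $\G$ for the set of isometry classes of compact metric spaces. The {\bf Gromov--Hausdorff distance} $\dGH(X,Y)$ is the infimum of the Hausdorff distances between copies of $X$ and $Y$ in a common metric space; it is a metric on $\G$. We recall two facts from [Burago {\it et al.}, 2001, Theorems 7.3.25 and 7.4.15].
\begin{itemize}
\item A {\bf correspondence} is a relation $R\subseteq X\times Y$ which projects onto both factors. Its {\bf distortion} is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$. The infimum of all distortions equals $2\dGH(X,Y)$.
\item A family in $\G$ is relatively compact if it is {\bf uniformly totally bounded}: its diameters are bounded, and so is, for each $\varepsilon>0$, the number of sets of diameter at most $\varepsilon$ needed to cover a member.
\end{itemize}

\begin{proposition}\label{embedding}
The map $\K\colon\G\to\G$ is non-expansive, and it is a homeomorphism onto a closed subspace.
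\end{proposition}
\proof
The first assertion is due to Mikhailov [2018]. Indeed, if $X$ and $Y$ lie within Hausdorff distance $r$ in a common space, then each $S\in\K X$ lies within $r$ of $Y\cap N_rS\in\K Y$, and symmetrically.

By Theorem \ref{reconstruction} the map is injective. Suppose that $\K X_n$ converges to $Z$. Then the $\K X_n$ are uniformly totally bounded, and so are their subspaces $X_n$. Thus the sequence $(X_n)$ is relatively compact. Each of its cluster points $X$ satisfies $\K X=Z$ in $\G$, so there is exactly one, and the sequence converges to it.
\endofproof

\subsection{Distant spaces with nearby hyperspaces}

Proposition \ref{cancel} rests on exact counting. We now show that no uniform estimate can replace it. Fix a positive multiple $m$ of $3$, and put $L=2m$.

By a {\bf tree} we mean a finite ultrametric space $P$ with distances in $\{0,1,\dots,L\}$. For $0\leq k\leq L$, let $P_k$ be the partition of $P$ into closed balls of radius $L-k$. So $P_0$ has one element, and $P_L$ can be identified with $P$. Each element of $P_{k-1}$ is a union of elements of $P_k$, its {\bf children}.

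Define $M_0=1$ and $M_{i+1}=2^{(m+2)M_i^L}$. Let $\alpha\colon\{1,\dots,L\}\to\{0,1,2,\dots\}$ be non-decreasing. A tree $P$ has {\bf profile} $\alpha$ if, for $1\leq k\leq L$, every element of $P_{k-1}$ has at least $M_{\alpha(k)}$ children, and $|P_k|\leq M_{\alpha(k)+1}$. We also consider the particular tree
$$T(\alpha)=\prod_{k=1}^L\{1,\dots,M_{\alpha(k)}\},$$
in which two sequences which first differ in position $k$ are at distance $L+1-k$.

\begin{lemma}\label{profile}
If $1\leq e\leq m+2$, then $\K T(\alpha_1)\times\dots\times\K T(\alpha_e)$, with the maximum metric, is a tree with profile $\alpha=\max_i\alpha_i$.
\end{lemma}
\proof
Let $T=T(\alpha_i)$. Two subsets of $T$ lie within distance $L-k$ if and only if they meet the same elements of $T_k$. So $\K T$ is a tree, and $(\K T)_k$ corresponds to the set of non-empty subsets of $T_k$. Each element of $(\K T)_{k-1}$ thus has at least $2^{M_{\alpha_i(k)}}-1\geq M_{\alpha_i(k)}$ children. Moreover $|T_k|\leq M_{\alpha(k)}^L$, so $|(\K T)_k|\leq2^{M_{\alpha(k)}^L}$. In a product, the numbers of children multiply, and so do the numbers of balls.
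\endofproof

\begin{lemma}\label{close}
Let $P$ and $Q$ be trees with profiles $\alpha$ and $\alpha'$. If $\alpha(k)<\alpha'(k+3)$ and $\alpha'(k)<\alpha(k+3)$ for $1\leq k\leq L-3$, then there is a correspondence between $P$ and $Q$ of distortion at most $9$.
\end{lemma}
\proof
We go back and forth. Put $\ell=L/3$, an even number. For $0\leq i\leq\ell$, let $Z_i=P_{3i}$ if $i$ is even and $Z_i=Q_{3i}$ if $i$ is odd. Inclusion of balls gives surjections $\pi_i\colon Z_{i+2}\to Z_i$. Each fibre of $\pi_i$ has at least $|Z_{i+1}|$ elements. Indeed, for even $i$ it has at least $M_{\alpha(3i+6)}\geq M_{\alpha'(3i+3)+1}$ elements, and the odd case is symmetric.

We can therefore construct surjections $\sigma_i\colon Z_{i+1}\to Z_i$ with $\sigma_i\circ\sigma_{i+1}=\pi_i$. There is only one choice for $\sigma_0$. Given $\sigma_i$, let $\sigma_{i+1}$ map each fibre $\pi_i^{-1}(z)$ onto $\sigma_i^{-1}(z)$.

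Relate $p\in P=Z_\ell$ to $q\in Q$ when $q\in\sigma_{\ell-1}(p)$. This is a correspondence. For a related pair $(p,q)$, the image $z_i\in Z_i$ of $p$ under the maps $\sigma$ is the ball containing $p$ if $i$ is even, and the ball containing $q$ if $i$ is odd. Given a second related pair $(p',q')$, with images $z_i'$, let $i$ be the largest index with $z_i=z_i'$. The images agree at all indices up to $i$ and differ at all later ones. Hence both $d(p,p')$ and $d(q,q')$ lie between $L-3(i+2)$ and $L-3(i-1)$; when an index falls outside $\{0,\dots,\ell\}$, the corresponding bound is trivial.
\endofproof

\begin{proposition}\label{unstable}
There are finite ultrametric spaces $X$ and $Y$ of diameter $3m$ with $\dGH(X,Y)\geq m/2$ and $\dGH(\K X,\K Y)\leq9/2$.
\end{proposition}
\proof
For $0\leq j\leq m$ define
$$\beta_j(k)=\begin{cases}0&\mbox{if }k\leq m,\\ k+j&\mbox{if }k>m,\end{cases}
\qquad
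\gamma_j(k)=\begin{cases}k&\mbox{if }k\leq m,\\ k+j&\mbox{if }k>m.\end{cases}$$
Note that $\max\{\gamma_0,\beta_j\}=\gamma_j$. Put $C=T(\gamma_0)$, $D=T(\gamma_m)$ and $U_j=T(\beta_j)$. The trees $C$ and $D$ have diameter $2m$, and each $U_j$ has diameter $m$. Let
$$X=C\sqcup C\sqcup U_1\sqcup\dots\sqcup U_m,\qquad Y=C\sqcup D\sqcup U_1\sqcup\dots\sqcup U_m,$$
where points in different summands are at distance $3m$.

Suppose that a correspondence between $X$ and $Y$ has distortion less than $m$. Since distances within a summand are at most $2m$, it matches the summands bijectively. Comparing diameters, $D$ must be matched with a copy of $C$. Now $D$ contains $M_{\gamma_m(m+1)}=M_{2m+1}$ points at mutual distance $m$, whereas $|C|\leq M_{2m}^L<M_{2m+1}$. So two of these points are related to the same point of $C$, a contradiction. This proves the first inequality.

The hyperspace $\K X$ is a disjoint union of blocks, one for each non-empty set of summands of $X$. A block is the product of the hyperspaces of these summands, and points in different blocks are at distance $3m$. The same holds for $\K Y$. It thus suffices to match the blocks bijectively, and to give a correspondence of distortion at most $9$ between any two matched blocks.

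The blocks which involve only the $U_j$ are the same on both sides, and we match them by the identity. There remain $3\cdot2^m$ blocks on each side. By Lemma \ref{profile} each of them has profile $\gamma_j$, where $j=m$ if the block involves $D$, and otherwise $j$ is the largest index of a $U_j$ involved (or $0$ if there is none). Call $j$ the height of the block. Let $a_j$ and $b_j$ count the remaining blocks of height at most $j$ in $\K X$ and $\K Y$ respectively. Then
$$a_j=3\cdot2^j\quad(j\leq m),\qquad b_j=2^j\quad(j<m),\qquad b_m=3\cdot2^m,$$
so that $b_j\leq a_j\leq b_{\min\{j+2,m\}}$. List these blocks by increasing height on each side, and match them in that order. The heights of matched blocks then differ by at most $2$. Finally, $|j-j'|\leq2$ implies $\gamma_j(k)<\gamma_{j'}(k+3)$, so Lemma \ref{close} provides the correspondences.
\endofproof

Dividing all distances by $3m$ and letting $m$ grow, we arrive at:

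\begin{theorem}\label{gromov}
The map $\K\colon\G\to\G$ is non-expansive and is a homeomorphism onto a closed subspace. For every $\varepsilon>0$, however, there are finite ultrametric spaces $X$ and $Y$ of diameter $1$ with
$$\dGH(X,Y)\geq\frac16\qquad\mbox{and}\qquad\dGH(\K X,\K Y)<\varepsilon.$$
In particular $\K$ does not preserve Gromov--Hausdorff distance, and its inverse is not uniformly continuous.
\end{theorem}

\subsection{Further examples}

The first two examples show that the hypotheses of Theorems \ref{rigidity} and \ref{reconstruction} cannot be dropped. The third is an application.

\begin{example}[An isometry which is not induced]\label{exotic}
Let $X=\{a,b,c\}$ with $d(a,b)=1$ and $d(a,c)=d(b,c)=2$. Exchange $S$ and $S\cup c$ for each non-empty $S\subseteq\{a,b\}$, and fix $c$. This is an isometry of $\K X$. It sends the singleton $a$ to the set $\{a,c\}$, which meets two $1$-components of $X$.
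\end{example}

\begin{example}[Spaces which are not proper]
Let $X$ be the disjoint union of infinitely many two-point blocks and infinitely many three-point blocks, countably many in all. Distinct points are at distance $1$ within a block, and at distance $2$ otherwise. Let $Y$ be obtained by adding one block of six points. Both spaces are countable, bounded, complete and locally compact, and they are not isometric. Their hyperspaces are again unions of such blocks, one for each non-empty finite set of original blocks; a similar description is used in [Hida, 2026]. The blocks of $\K X$ have the cardinalities $3^i7^j$ with $(i,j)\neq(0,0)$, each occurring countably infinitely often. Since $2^6-1=3^2\cdot7$, the same is true of $\K Y$. So $\K X$ and $\K Y$ are isometric.
\end{example}

\begin{example}[Finite reflexive graphs]
The {\bf global} of a graph has the sets of vertices as its vertices; two sets are adjacent when each element of either is adjacent to an element of the other. A class of graphs is {\bf globally determined} if members with isomorphic globals are isomorphic. Bo\v{s}njak and Madar\'asz [2018] prove this for certain classes, among them the finite forests.

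Consider a finite undirected graph with a loop at every vertex. Put distinct vertices at distance $1$ if they are adjacent, and at distance $2$ if not. The hyperspace of this metric space encodes in the same way the global, minus its isolated vertex $\emptyset$. Removing one isolated looped vertex from each of two isomorphic graphs leaves isomorphic graphs. So Theorem \ref{reconstruction} implies that the class of all finite reflexive graphs is globally determined.
\end{example}

\section*{References}

{\small
\begin{list}{}{\leftmargin=5mm\itemindent=-5mm\itemsep=0pt}
\item A. Akhvlediani, M. M. Clementino and W. Tholen [2009], On the categorical meaning of Hausdorff and Gromov distances, I, arXiv:0901.0618.
\item C. Bandt [1986], On the metric structure of hyperspaces with Hausdorff metric, {\it Math.\ Nachr.} {\bf 129}, 175--183.
\item I. Bo\v{s}njak and R. Madar\'asz [2018], Some globally determined classes of graphs, {\it Czechoslovak Math.\ J.} {\bf 68}, 633--646.
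\item D. Burago, Yu.\ Burago and S. Ivanov [2001], {\it A course in metric geometry}, Graduate Studies in Mathematics {\bf 33}, Amer.\ Math.\ Soc.
\item L. Cheng, W. He, C. Liu and Z. Zheng [2026], Surjective Hausdorff isometries of hyperspaces of bounded closed convex sets, arXiv:2609.18252.
\item D. W. Curtis and R. M. Schori [1978], Hyperspaces of Peano continua are Hilbert cubes, {\it Fund.\ Math.} {\bf 101}, 19--38.
\item T. Foertsch [2004], Isometries of spaces of convex compact subsets of CAT(0)-spaces, arXiv:math/0404380.
\item P. M. Gruber [1980], The space of compact subsets of $E^d$, {\it Geom.\ Dedicata} {\bf 9}, 87--90.
\item P. M. Gruber and R. Tichy [1982], Isometries of spaces of compact or compact convex subsets of metric manifolds, {\it Monatsh.\ Math.} {\bf 93}, 117--126.
\item C. S. Hida [2026], Plasticity in graph metric spaces and their hyperspaces, arXiv:2609.39593.
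\item F. W. Lawvere [1973], Metric spaces, generalized logic, and closed categories, {\it Rend.\ Sem.\ Mat.\ Fis.\ Milano} {\bf 43}, 135--166.
\item I. A. Mikhailov [2018], Hausdorff mapping: 1-Lipschitz and isometry properties, {\it Vestnik Moskov.\ Univ.\ Ser.\ 1 Mat.\ Mekh.}, no.\ 6, 3--8; see also arXiv:1710.08472.
\item R. Schneider [1975], Isometrien des Raumes der konvexen K\"orper, {\it Colloq.\ Math.} {\bf 33}, 219--224.
\item I. Stubbe [2009], `Hausdorff distance' via conical cocompletion, arXiv preprint, March 2009, revised November 2009.
\end{list}}

\end{document}
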